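\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Alb}{Alb}
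\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Finite endomorphisms and log volume forms]
{Finite endomorphisms preserving a log volume form: structure, Zariski dense orbits and arithmetic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a finite surjective endomorphism of a quasi-projective variety $X$, of any dimension and with any singularities. Assume that $\ok(X)\geq0$, or only that $f$ preserves a log volume form. We reduce the Adelic Zariski Dense Orbit Conjecture and the Kawaguchi--Silverman Conjecture for $f$ to the case of automorphisms. We prove both when $\deg(f)>d_{\dim X-3}(f)$, and so for all such non-invertible maps of threefolds. This rests on a biregular structure theorem. If $X$ is smooth and $\ok(X)\geq0$, then a finite \'etale cover of $X$ is a torus torsor over an abelian scheme, and an iterate of $f$ acts on it by isogenies over an automorphism of the base.
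\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic zero. We study two conjectures on a dominant endomorphism $f$ of a quasi-projective variety $X$. For the adelic topology, the dynamical degrees $d_i(f)$ and the arithmetic degree $\alpha_f(x)$, see \cite[1.2, 3.1, 3.9]{JSXZ}.

\begin{conjecture}[Adelic Zariski Dense Orbit Conjecture=AZO; cf.~\cite{Xie19}]\label{AZO}
Let $\kk$ have finite transcendence degree over $\Q$. If $\kk(X)^f=\kk$, then all points of some nonempty adelic open subset of $X(\kk)$ have Zariski dense orbits.
\end{conjecture}

\begin{conjecture}[Kawaguchi--Silverman Conjecture=KSC]\label{KSC}
Let $\kk=\ol\Q$. If $x\in X(\ol\Q)$ has a Zariski dense orbit, then $\alpha_f(x)$ exists and equals $d_1(f)$.
\end{conjecture}

AZO implies the usual Zariski Dense Orbit Conjecture (ZDO) over every $\kk$ (cf.~\cite[Remark 1.6]{JSXZ}). Each conjecture is always understood with its hypothesis on $\kk$.

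Jia, Shibata, Xie and Zhang \cite[Theorems 1.9 and 1.10]{JSXZ}, building on work of Gurjar and Zhang, classified the non-invertible finite endomorphisms of smooth affine surfaces with log Kodaira dimension $\ok\geq0$, and deduced AZO and KSC for them. We treat quasi-projective varieties of every dimension, allow singularities, and weaken the condition on $\ok$ as follows.

\begin{setup}[Log volume forms]
For a nonzero rational $m$-canonical form $\omega$ on $X$ and a divisorial valuation $v$ of $\kk(X)$, put $A_\omega(v)=1+\ord_v(\omega)/m$. We call $\omega$ a \emph{log volume form} if $A_\omega(v)\geq0$ for all $v$. We say that $f$ \emph{preserves} it if $f^*\omega\in\kk^\times\omega$.

If $\ok(X)\geq0$, then $f$ preserves a log volume form: take an eigenvector of $f^*$ in a nonzero space of log pluricanonical forms of a resolution of $X$. Latt\`es and Chebyshev maps are ramified examples with $\ok(X)=-\infty$.
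\end{setup}

The main results are Theorems~\ref{Thm_conj}, \ref{Thm_str} and \ref{Thm_vol}. We start with the conjectures.

\begin{theorem}\label{Thm_conj}
Let $X$ be a quasi-projective variety and $f\colon X\to X$ a finite surjective endomorphism. Suppose that $\ok(X)\geq0$ or, more generally, that $f$ preserves a log volume form.
\begin{enumerate}
\item AZO, ZDO and KSC hold for $(X,f)$ if $\dim X\leq2$, or if
\[
\deg(f)>d_{\dim X-3}(f).
\]
In particular, they hold if $\dim X=3$ and $\deg(f)\geq2$.
\item Let $\deg(f)\geq2$. Then AZO (resp.\ KSC) holds for $(X,f)$ if it holds for automorphisms of smooth quasi-projective varieties $Y$ with $\ok(Y)\geq0$ and $\dim Y<\dim X$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For non-invertible endomorphisms of \emph{smooth projective} threefolds, KSC is due to Meng and Zhang \cite{MZ23}. The case $\kappa=0$ was treated earlier in \cite{LS21}.
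\item For automorphisms of surfaces, AZO and KSC are theorems of Xie \cite{Xie19,Xie24}, which we use.
\item We do not settle the conjectures for automorphisms in dimension $\geq3$. By Theorem~\ref{Thm_conj}(2), this is the only case missing for finite maps preserving a log volume form.
\end{enumerate}
\end{remark}

We next describe the models for these endomorphisms.

\begin{definition}\label{d:standard}
A group endomorphism of a semiabelian variety, or of an abelian scheme, is \emph{unit-free} if it is annihilated by a monic integer polynomial none of whose roots is zero or an algebraic unit. It is then an isogeny.

Let $g$ be a finite \'etale endomorphism of a smooth quasi-projective variety $Y$. Suppose we are given:
\begin{itemize}
\item an abelian scheme $\cA\to Y$, an isomorphism $\cA\cong g^*\cA$, and a unit-free endomorphism $\varphi_A$ of $\cA$ compatible with it;
\item an algebraic torus $T$ with a unit-free endomorphism $\varphi_T$;
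\item a $T$-torsor $a\colon M\to\cA$ with a lift $e\colon Y\to M$ of the zero section.
\end{itemize}
Write $\pi\colon M\to Y$ for the projection. A \emph{fibred isogeny over $g$} is a morphism $F\colon M\to M$ with $F\circ e=e\circ g$ and $F(tm)=\varphi_T(t)F(m)$, which induces $\varphi_A\colon\cA_y\to\cA_y\cong\cA_{g(y)}$ on $\cA$. Such an $F$ is finite \'etale. We call $(M,F)$ \emph{standard} if $g$ is an automorphism.
\end{definition}

\begin{theorem}\label{Thm_str}
Let $X$ be a smooth quasi-projective variety with $\ok(X)\geq0$, and $f\colon X\to X$ a finite surjective endomorphism. Then there are a standard pair $(M,F)$, a finite \'etale cover $\tau\colon M\to X$ and an integer $\ell\geq1$ such that $\tau\circ F=f^\ell\circ\tau$.

If $\kk(X)^f=\kk$, then moreover $\cA=A\times Y$ for an abelian variety $A$, the map $F$ induces $\varphi_A\times g$ on it, and $\ok(Y)\geq0$.
\end{theorem}

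\begin{theorem}\label{Thm_vol}
Let $f$ be a finite surjective endomorphism of a quasi-projective variety $X$, preserving a log volume form. Then the conclusions of Theorem~\ref{Thm_str} hold with $\tau$ a generically finite dominant morphism.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem~\ref{Thm_str} describes all of $X$: no open subset or birational model is taken. For affine $X$ it gives $(M,F)=(T\times Y,\varphi_T\times g)$, and for projective $X$ it gives $M=\cA$.
\item In general the two layers cannot be separated. Let $L$ be a symmetric ample line bundle on an abelian variety and $M=L^\times$. Then $[2]^*L\cong L^{4}$ defines a standard map, $\ok(M)=0$, and $\pi_1(M)$ is a Heisenberg group.
\item For projective threefolds, the abelian scheme was found by Fujimoto and Nakayama \cite{Fuj02,FN07}. Nakayama and Zhang \cite{NZ09} studied projective manifolds of higher dimension assuming good minimal models. Van Limbeek \cite{vL18} treated self-covers of compact K\"ahler manifolds all of whose iterates are Galois. For polarized endomorphisms of log Calabi--Yau pairs, see \cite{MYY}.
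\end{enumerate}
\end{remark}

The proof starts from the subgroup of $\pi_1^{\text{\'et}}(X)$ contracted by $f$, introduced for profinite groups by Reid \cite{Rei14}. Its use for self-covers, in combination with \cite{GW10}, and the use of the limit of the deck groups, come from \cite{vL18,HLvL}. We show that this subgroup is torsion-free, and hence carries a linear monodromy representation. A theorem of Cadorel, Deng and Yamanoi \cite{CDY} makes the monodromy unipotent when $f$ has no invariant function. A Galois argument then places the deck transformations inside algebraic groups. Finally we extend the resulting generic structure over the whole of $X$.

\section{General preliminary results}

\begin{setup}\textbf{Notation and conventions.}\label{NT}
Theorems~\ref{Thm_str} and \ref{Thm_vol} assert the existence of finitely many algebraic data. We may descend $(X,f)$ to a countable algebraically closed field, embed that field in $\C$, and specialise the data found over $\C$. So \emph{we take $\kk=\C$ until the end of Section~\ref{s:str}.}

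A rational function is \emph{periodic} if an iterate of $f$ fixes it. The condition $\kk(X)^f=\kk$ is equivalent to the absence of nonconstant periodic functions, and is unaffected by extending $\kk$ (cf.~\cite[Lemma 2.16]{JSXZ}). It passes to a lift of $f$ to a generically finite cover, since the minimal polynomial of a periodic function has periodic coefficients.

If $X$ is smooth with $\ok(X)\geq0$, then every dominant endomorphism of $X$ is \'etale \cite[Theorem 11.7]{Iit82}. A torsor under a torus has the same $\ok$ as its smooth base. Indeed, it can be compactified to a $(\mathbb P^1)^r$-bundle whose log canonical divisor is a pullback.

For a topologically finitely generated profinite group $G$, let $G(m)$ be the intersection of all open subgroups of index $\leq m$. The $G(m)$ form a basis of open normal subgroups, and each is mapped into itself by every endomorphism of $G$. Consequently, every finite \'etale cover of a smooth variety is dominated by one to which a given endomorphism lifts.

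For an isogeny $\varphi$ we put $\Delta_\varphi=\bigcup_n\Ker\varphi^n$.
\end{setup}

\begin{lemma}\label{l:unit}
Let $\varphi$ be an isogeny of a semiabelian variety $H$.
\begin{enumerate}
\item There is a largest connected subgroup $H^u$ on which $\varphi$ is an automorphism, and $\varphi$ is unit-free on $H^\natural=H/H^u$.
\item If $\Delta_\varphi$ is Zariski dense, then $\varphi$ is unit-free.
\item If $\varphi$ is unit-free, then $\varphi-1$ is an isogeny and $\bigcap_n\varphi^nH_1(H,\Z)=0$. Moreover, $\Delta_\varphi$ is divisible and dense in the maximal compact subgroup of $H(\C)$, hence Zariski dense in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the characteristic polynomial of $\varphi$ on $H_1(H,\Z)$ as $P_1P_2$, where the roots of $P_1$ are units and those of $P_2$ are not. Then $H^u=(\Ker P_1(\varphi))^0$ gives (1). On $H/(\Ker P_2(\varphi))^0$ the map $\varphi$ is an automorphism, so $\Delta_\varphi$ has trivial image there. This gives (2).

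In (3), the number $1$ is not an eigenvalue, and $\varphi$ is bijective on the sublattice $\bigcap_n\varphi^nH_1(H,\Z)$, which is therefore zero. By Fitting's lemma, $\Delta_\varphi$ is a direct summand of the torsion of $H$, so it is divisible. Its closure $C$ in the real torus $H_1(H,\R/\Z)$ satisfies $\varphi^{-1}(C)=C$. Thus $\varphi$ is an automorphism of the quotient real torus, which must be trivial.
\end{proof}

\begin{lemma}\label{l:fibres}
Let $F\colon M\to M$ be a fibred isogeny and $m\in M_y=\pi^{-1}(y)$. The set of $m'\in M_y$ with $F^n(m')=F^n(m)$ for some $n$ is Zariski dense in $M_y$. Hence every closed subset $\Sigma$ with $F^{-1}(\Sigma)=\Sigma$ is a union of fibres of $\pi$.
\end{lemma}

\begin{proof}
The set is stable under $\Delta_{\varphi_T}$ and projects onto a translate of $\Delta_{\varphi_A}\subseteq\cA_y$. Apply Lemma~\ref{l:unit}(3).
\end{proof}

\begin{lemma}\label{l:extend}
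Let $\pi\colon M\to X$ be a smooth morphism of smooth varieties and $\psi\colon M\dashrightarrow V$ a rational map to a variety. Assume:
\begin{enumerate}
\item the locus $E$ where $\psi$ is not a morphism to $V$ is a union of fibres;
\item every fibre contains a dense set of points lying on closed subvarieties $R\subseteq M$, \'etale over $X$, for which $\psi|_R$ extends to a morphism $R\to V$.
\end{enumerate}
Then $\psi$ is a morphism.
\end{lemma}

\begin{proof}
Let $\ol V$ be a compactification of $V$, let $\Gamma\subseteq M\times\ol V$ be the closure of the graph, and let $q\colon\Gamma\to M$ be the projection. Put $r=\dim M-\dim X$.

Suppose $E\neq\emptyset$. Choose a nonempty irreducible open subset $E'\subseteq E$ over which the fibres of $q$ have constant dimension $c$. Then $\dim E'+c<\dim M$. By (1) and (2), some $m\in E'$ lies on a subvariety $R$ as in (2). Shrink $M$ around $m$ so that $E=E'$ and $R$ is cut out by $r$ equations.

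Every component of $q^{-1}(R)$ now has dimension at least $\dim X$. On the other hand, (1) gives $\dim(R\cap E)\leq\dim E-r$, so $\dim q^{-1}(R\cap E)<\dim X$. Therefore $q^{-1}(R)$ is, as a set, the graph of the extension of $\psi|_R$. So $q^{-1}(m)$ is a single point of $M\times V$. By Zariski's main theorem $\psi$ is regular at $m$, a contradiction.
\end{proof}

The following consequence is close to a result of Kraft \cite{Kra18}.

\begin{corollary}\label{c:action}
Let a connected algebraic group $H$ act rationally on a smooth variety $V$. If a Zariski dense subgroup $\Delta$ acts by automorphisms, then the action is regular.
\end{corollary}

\begin{proof}
The domain of $H\times V\dashrightarrow V$ is stable under translation of the first factor by $\Delta$, so it has the form $H\times V_0$. Apply Lemma~\ref{l:extend} with the subvarieties $\{\delta\}\times V$.
\end{proof}

\begin{lemma}\label{l:proper}
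Let $f$ be a finite \'etale endomorphism of a smooth variety $X$. Let a torus $T$ act faithfully on $X$, with $f\circ t=\varphi(t)\circ f$ for a unit-free $\varphi$. Then the action is proper.
\end{lemma}

\begin{proof}
The group $\Ker\varphi^n$ consists of deck transformations of $f^n$, so it acts freely. Let $\OO=\C[[z]]$, with fraction field $\mathbb K$. Given $x\in X(\OO)$ and $t\in T(\mathbb K)$ with $tx\in X(\OO)$, we must show that $t\in T(\OO)$.

Choose $x_n\in X(\OO)$ and $t_n\in T(\ol{\mathbb K})$ with $f^n(x_n)=x$ and $\varphi^n(t_n)=t$. Then $f^n(t_nx_n)=tx$, so $t_nx_n\in X(\OO)$, as $f^n$ is finite \'etale. For $\sigma\in\Gal(\ol{\mathbb K}/\mathbb K)$, the element $\sigma(t_n)/t_n\in\Ker\varphi^n$ thus fixes $t_nx_n$, and is trivial. Hence $t_n\in T(\mathbb K)$ for all $n$. The valuation of $t$ therefore lies in $\bigcap_n\varphi^nH_1(T,\Z)=0$.
\end{proof}

In this situation $X$ is covered by $T$-stable affine open sets (Sumihiro), and the geometric quotient $X/T$ is a normal separated variety. The locus $X^\circ$ of trivial stabilisers is open and dense, and $X^\circ\to Q:=X^\circ/T$ is a $T$-torsor. So $Q$ is smooth and $\ok(Q)=\ok(X^\circ)\geq\ok(X)$. We write $[x]$ for the image of $x$ in the quotient.

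\section{Torsion groups of automorphisms}

This section gives a criterion for a torsion group of automorphisms to lie in an algebraic group.

\begin{setup}\textbf{Weights.}\label{weights}
Let $H$ be a semiabelian variety over a finitely generated field $K_0\subset\C$, and $V_pH$ its rational $p$-adic Tate module. Every open subgroup of $\Gal(\ol K_0/K_0)$ contains a Frobenius element, attached to a finite residue field $\mathbb F_q$ of good reduction. Say that an eigenvalue has \emph{weight} $w$ if all its complex absolute values are $q^{w/2}$. The weight is $2$ on the toric part of $V_pH$ and $1$ on the abelian quotient.

This applies to $H_1(X,\Q_p)$ for smooth $X$, via the quasi-Albanese variety. The weight $1$ quotient is $V_p\Alb(\ol X)$, where $\ol X$ is a smooth compactification.
\end{setup}

\begin{proposition}\label{p:alg}
Let $V$ be a smooth variety with $\ok(V)\geq0$, defined over a finitely generated field $K_0$. Let $\Delta\subseteq\Aut(V_{\ol K_0})$ be a Galois-stable divisible abelian torsion group. Suppose that its coinvariants under every open subgroup of $\Gal(\ol K_0/K_0)$ vanish. Then:
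\begin{enumerate}
\item $\Delta$ is Zariski dense in a semiabelian variety $H$ acting faithfully on $V$.
\item Let $f$ be a dominant endomorphism of $V$. Let $\varphi$ be a surjective endomorphism of $\Delta$ with $\Delta=\bigcup_n\Ker\varphi^n$ and $f\circ\delta=\varphi(\delta)\circ f$. Then $\varphi$ extends to a unit-free isogeny of $H$ satisfying the same relation.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{model} of $V$ is a smooth projective variety $W$ with a simple normal crossing divisor $D$ and a proper birational morphism $W\setminus D\to V$. We use the negative part $N_\sigma$ of Nakayama's divisorial Zariski decomposition \cite[Ch.~III, \S\S1, 5]{Nak04}. It is numerical, homogeneous and subadditive on pseudo-effective divisors, and it vanishes on the closed movable cone.

\smallskip
\emph{Step 1: an invariant function on valuations.}
For a morphism of models $\mu\colon W'\to W$ we have $K_{W'}+D'=\mu^*(K_W+D)+\Xi$, with $\Xi$ effective and exceptional. Hence
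\[
N_\sigma(K_{W'}+D')\geq\Xi,\qquad \mu_*N_\sigma(K_{W'}+D')=N_\sigma(K_W+D).
\]
For a divisorial valuation $v$, let $\nu(v)$ be its coefficient in $N_\sigma(K_{W'}+D')$ on any model where it appears. This is well defined and $\Aut(V)$-invariant.

Fix a model $(W,D)$ and suppose $\nu(v)=0$, so that $v$ does not occur in $\Xi$. If $v$ has a centre on $V$, it follows that $v$ is a prime divisor of $W$. If not, then $v$ has log discrepancy zero for $(W,D)$, so it is a monomial valuation along a stratum of $D$.

Enlarge $K_0$ so that the model and all its strata are defined over $K_0$. The valuations of the second kind form a $\Delta$-stable set on which Galois acts trivially. So $\Delta$ acts on this set through its coinvariants, that is, trivially.

\smallskip
\emph{Step 2: bounded degree.}
Let $E_1,\dots,E_r$ be the components of $N_\sigma(K_W+D)$. By Step 1, $\Delta$ permutes all the other prime divisors of $W$. So pullback defines an action of $\Delta$ on the finitely generated group $\NS(W)/\sum\Z E_j$. Torsion groups of automorphisms of such a group are finite, and $\Delta$ is divisible. Hence this action is trivial.

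For a very ample $L$, the movable classes $\delta^*L$ thus lie in $L+\sum\R E_j$. Suppose they are unbounded. A limit of rescalings is then a nonzero class $P-P'$ in the closed movable cone, where $P$ and $P'$ are effective, are supported on $\bigcup E_j$, and have no common component. Subadditivity gives $N_\sigma(P)\leq P'$.

However, $N_\sigma(P)=P$. To see this, scale so that $P\leq N:=N_\sigma(K_W+D)$. Since $K_W+D-N$ lies in the closed movable cone, we have $N\leq N_\sigma(P)+(N-P)$.

So $P=0$. Then $-P'$ is pseudo-effective and $P'=0$, a contradiction.

\smallskip
\emph{Step 3: conclusion.}
By Weil's regularisation theorem (cf.~\cite[\S2]{Can14}), a group of birational maps of bounded degree acts by automorphisms on some smooth projective birational model $W_1$. As in Step 2, $\Delta$ acts trivially on $\NS(W_1)$. The kernel of the action of $\Aut(W_1)$ on $\NS(W_1)$ has finitely many components, so $\Delta\subseteq\Aut^0(W_1)$.

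The closure $H$ of $\Delta$ is connected and commutative, and acts regularly on $V$ by Corollary~\ref{c:action}. It contains no $\G_a$, since a variety with a nontrivial $\G_a$-action has $\ok=-\infty$. This proves (1).

For (2), consider the closed subgroup $\{(h,h')\mid f\circ h=h'\circ f\}$ of $H\times H$. It surjects onto both factors and injects into the first. So it is the graph of an isogeny, which is unit-free by Lemma~\ref{l:unit}(2).
\end{proof}

\section{Fundamental groups of \'etale self-covers}

In this section $f$ is a finite \'etale endomorphism of a smooth quasi-projective variety $X$. No assumption is made on $\ok(X)$.

\begin{setup}\textbf{The contraction group.}\label{contr}
Let $\wt X\to X$ be the universal pro-\'etale cover, with group $G=\pi_1^{\text{\'et}}(X)$. Lift $f$ to an automorphism $\wt f$ of $\wt X$, and put $\varphi(\gamma)=\wt f\gamma\wt f^{-1}$. Then $\varphi$ embeds $G$ in itself with index $\deg(f)$. Fitting's lemma in the finite groups $G/G(m)$ gives Reid's decomposition \cite[Theorem A]{Rei14}:
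\[
G=N\rtimes D,\qquad N=\{\gamma\mid\varphi^n(\gamma)\to1\},\qquad D=\textstyle\bigcap_n\varphi^n(G).
\]
Here $N$ is closed and $\varphi(D)=D$. So $N/\varphi^n(N)=G/\varphi^n(G)$, and the $\varphi^n(N)$ form a basis of open subgroups of $N$. Put
\[
\wt N=\textstyle\bigcup_n\wt f^{-n}N\wt f^n\subseteq\Aut(\wt X).
\]
Then $\wt N\cap G=N$.

Any other lift of $f$ has $n$-th power $\gamma_n\wt f^n$ with $\gamma_n\in G$. Thus $N$ and $\wt N$ do not depend on the lift, and they are unchanged by iterating $f$. In particular, if $(X,f)$ is defined over a field $K_0$, then the arithmetic fundamental group $\pi_1^{\text{\'et}}(X_{K_0})$ normalises both.
\end{setup}

\begin{proposition}\label{p:lie}
The group $N$ is torsion-free. Hence $\wt N=\prod_pU_p(\Q_p)$ is a finite product, with $U_p$ a unipotent algebraic group over $\Q_p$, and $N=\prod_pN_p$ with $N_p$ compact open in $U_p(\Q_p)$.
\end{proposition}

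\begin{proof}
Suppose that $C\subseteq N$ has prime order $p$. We use cohomology with coefficients in $\mathbb F_p$. For a closed subgroup $G'\subseteq G$, the group $H^*(\wt X/G')$ is a direct limit of cohomology groups of finite covers of $X$. So it vanishes in degrees above $2\dim X$.

Let $I_m\subseteq H^*(\wt X)$ be the image of $H^*(\wt X/G(m))$. It is finite-dimensional and stable under the bijection $\wt f^*$. So $I_m=(\wt f^n)^*I_m$ for all $n$. For large $n$ we have $\varphi^n(N)\subseteq G(m)$, and $\wt f^n$ descends to $\wt X/N\to\wt X/G(m)$. Thus $I_m$ comes from $H^*(\wt X/N)$. Since the $I_m$ exhaust $H^*(\wt X)$, the map $H^*(\wt X/C)\to H^*(\wt X)$ is onto.

It follows that $C$ acts trivially on $H^*(\wt X)$, and that the multiplicative spectral sequence
\[
H^i(C)\otimes H^j(\wt X)\Longrightarrow H^{i+j}(\wt X/C)
\]
degenerates. This is impossible, since $H^i(C)\neq0$ for all $i$.

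Give $\wt N$ the topology in which $N$ is open. It is totally disconnected and locally compact, and $\varphi$ is a contractive automorphism of it. By Gl\"ockner and Willis \cite[Theorem B]{GW10}, such a group is the direct product of its torsion subgroup and of finitely many $\varphi$-stable $p$-adic Lie groups. A $p$-adic Lie group with a contractive automorphism is unipotent algebraic \cite{Wan84}. Its compact subgroups are pro-$p$, which gives the decomposition of $N$.
\end{proof}

\begin{setup}\textbf{Neat maps.}\label{neat}
Let $\fn_p$ be the Lie algebra of $U_p$. Conjugation gives $\rho_p\colon G\to\GL(\fn_p)$, and $\varphi$ gives $\Phi\in\GL(\fn_p)$ with $\rho_p\circ\varphi=\Phi\rho_p\Phi^{-1}$. We call $f$ \emph{neat} if, for each $p$, every subgroup of $\rho_p(G)$ has connected Zariski closure.

The lift of $f$ to $\wt X/G(m)$ is neat for large $m$. Indeed, it has the same $\wt N$. For large $m$, the group $\rho_p(G(m))$ acts trivially modulo $2p$ on a lattice, so the eigenvalues of its elements generate a torsion-free group.
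\end{setup}

We recall the factorisation theorem that we need. A representation of $\pi_1(S)$ is \emph{big} if it has infinite image on $\pi_1$ of the normalisation of every positive-dimensional subvariety through a very general point.

\begin{theorem}[{\cite[Corollary B]{CDY}}]\label{t:CDY}
Let $r\colon\pi_1(X)\to\mathbf S(\C)$ be a Zariski dense representation in a semisimple group of positive dimension. Then there are a finite \'etale cover $X_1\to X$, a proper birational morphism $X_2\to X_1$, and a dominant morphism $h\colon X_2\to S$ with connected general fibres, such that $S$ is quasi-projective of log general type and the pullback of $r$ to $X_2$ is $h^*r_S$ for a big Zariski dense representation $r_S$.
\end{theorem}

\begin{lemma}\label{l:semisimple}
In Theorem~\ref{t:CDY}, suppose that $\mathbf S$ is connected and that $r\circ f_*=\theta\circ r$ for an automorphism $\theta$ of $\mathbf S$. Then $\C(X)^f\neq\C$.
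\end{lemma}

\begin{proof}
Enlarge $X_1$ so that $f$ lifts to it. Replace $S$ by a resolution of its normalisation in $\C(X_1)$, and $X_2$ by a suitable resolution. This preserves all the stated properties.

Take a small open subset of a very general fibre of $h$. Both $r$ and $r\circ f_*$ are trivial on its fundamental group. A dominant morphism of normal varieties induces a map with finite index image on $\pi_1$. So bigness forces $h\circ f$ to be constant on this fibre. Thus $f$ descends to a dominant rational self-map $g$ of $S$. As $h$ has connected general fibres, $r_S\circ g_*$ is conjugate to $\theta\circ r_S$ on a small open subset of $S$.

Let $s=\dim S$. Let $W_m$ be the space of rational $m$-canonical forms on $S$ whose pullback to $X_1$ is a global section of $\Omega^s(\log)^{\otimes m}$ on a log smooth compactification. Logarithmic tensors pull back under morphisms, and are unchanged by proper birational morphisms (cf.~\cite[\S11]{Iit82}). So $W_m$ is finite-dimensional and $g^*$-stable, and contains the log $m$-canonical forms of $S$. For suitable $m$, it therefore maps $S$ birationally onto a projective variety on which $g$ acts linearly.

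Suppose $\C(X)^f=\C$. After iteration, $g$ generates a dense subgroup of a connected commutative linear group. By Rosenlicht's theorem this group has a dense orbit $O\cong\G_m^i\times\G_a^j$. View $r_S$ as a representation of $\pi_1$ of an open subset of $O$. The prime divisors of $O$ around which it has nontrivial monodromy form a finite $g$-stable set, which must be empty. So $r_S$ factors through the abelian group $\pi_1(O)$. This contradicts its Zariski density.
\end{proof}

\begin{proposition}\label{p:unip}
If $f$ is neat and $\C(X)^f=\C$, then each $\rho_p(G)$ is unipotent.
\end{proposition}

\begin{proof}
Fix an isomorphism $\ol\Q_p\cong\C$. The Zariski closure of $\rho_p(G)$ is connected. It is normalised by $\Phi$, because $\varphi(G)$ has finite index in $G$. Applying Lemma~\ref{l:semisimple} to its quotient by the radical shows that it is solvable. So the composition factors of $\rho_p$ are characters $\chi_i\colon G\to\ol\Q_p^\times$.

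We finish as in Grothendieck's global monodromy theorem (cf.~\cite[1.3.8]{Del80}). Choose a finitely generated field of definition. By \ref{contr}, Galois permutes the $\chi_i$, so an open subgroup fixes each of them. Then $\log\chi_i$ is a linear form on $H_1(X,\Q_p)$ fixed by a Frobenius element, and it vanishes by \ref{weights}. So $\chi_i$ has finite order, and is trivial by neatness.
\end{proof}

\section{Endomorphisms without invariant functions}

We now construct the torus and the abelian variety when $f$ has no invariant function.

\begin{proposition}\label{p:absolute}
Let $X$ be smooth and quasi-projective with $\ok(X)\geq0$. Let $f$ be a neat finite \'etale endomorphism with $\C(X)^f=\C$. Then:
\begin{enumerate}
\item A torus $T$ acts faithfully and properly on $X$, and $f\circ t=\varphi_T(t)\circ f$ for a unit-free $\varphi_T$. Moreover, $\Delta_{\varphi_T}=(N_0\otimes\Q)/N_0$ for a closed subgroup $N_0\subseteq N$ which is central in $G$.
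\item We have $f^{-1}(X^\circ)=X^\circ$, and $f$ induces a finite \'etale endomorphism $\bar f$ of $Q=X^\circ/T$. An abelian variety $A$ acts on $Q$, and $\bar f\circ a=\varphi_A(a)\circ\bar f$ for a unit-free $\varphi_A$. The cover $\bar f^n$ is Galois with group $\Ker\varphi_A^n$.
\item There are a $T$-invariant morphism $s\colon X\to A$ and an integer $k\geq1$ such that $s\circ f=\varphi_A\circ s$, and $s(aq)=s(q)+ka$ for $q\in Q$.
\end{enumerate}
If $(X,f)$ is defined over a field $K$ with $\ol K=\C$, then so are $T$, $A$, their actions and isogenies, and $s$. In that case $N_0$ is normal in $\pi_1^{\text{\rm\'et}}(X_K)$, and the identification in (1) is Galois-equivariant.
\end{proposition}

\begin{proof}
The map $f$ induces an isogeny of $\Alb(\ol X)$. Let $B=\Alb(\ol X)^\natural$, with its unit-free isogeny $\varphi_B$. After a translation, the natural morphism $b\colon X\to B$ satisfies $b\circ f=\varphi_B\circ b$.

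The map $b_*\colon G\to\pi_1^{\text{\'et}}(B)$ is onto and respects the decompositions of \ref{contr}. So it maps $N$ onto the contraction group of $\varphi_B$. With $N_0=N\cap\Ker b_*$, we get
\begin{equation}\label{eq:deg}
\deg(f^n)=[N_0:\varphi^n(N_0)]\cdot\deg(\varphi_B^n).
\end{equation}
The contraction group of an automorphism is trivial. Hence $N_0$ is also the kernel of $N\to\pi_1^{\text{\'et}}(\Alb(\ol X))$.

\smallskip
\emph{Step 1: $N_0$ is central.}
By Proposition~\ref{p:unip}, the target of the natural homomorphism $G=N\rtimes D\to\prod_p(N_p\rtimes\rho_p(D))$ is nilpotent. So $N$ embeds in the quotient of $G$ by some term of its closed lower central series. Let $\fg_p$ be the Lie algebra of the pro-$p$ part of this quotient. It is nilpotent with abelianisation $H_1(X,\Q_p)$, and $\fn_p$ is an ideal in it.

Choose a finitely generated field of definition, and lift a Frobenius element to the arithmetic fundamental group. By \ref{weights}, its generalised eigenspaces grade $\fg_p\otimes\ol\Q_p$ by positive weights. The ideal $\fn_p$ is graded, and the Lie algebra $\fn_{0,p}$ of the $p$-part of $N_0$ is its part of weight $\geq2$.

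Let $\wt Z$ be the centraliser of $G$ in $\wt N$. Since $\rho_p(G)$ is unipotent, $\wt Z$ is the product of the vector groups $\mathfrak z_p=\fn_p\cap\operatorname{centre}(\fg_p)$. It acts on $X=\wt X/G$ with kernel $\wt Z\cap N$, compatibly with Galois. Its image $\Delta\subseteq\Aut(X)$ is a divisible torsion group with $V_p\Delta=\mathfrak z_p$. Since the weights are positive, its coinvariants under every open Galois subgroup vanish. By Proposition~\ref{p:alg}, $\Delta$ lies in a semiabelian variety $H$ acting faithfully on $X$.

Enlarge the field so that $H$ and its action are defined over it, and choose the Frobenius element for $H$ as well. Then $\mathfrak z_p\subseteq V_pH$ has weights at most $2$. But the top weight part of the ideal $\fn_p$ is central in $\fg_p$. So all weights of $\fn_p$ are at most $2$, and $\fn_{0,p}$ is central and pure of weight $2$.

\smallskip
\emph{Step 2: the torus.}
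As $N/N_0$ is torsion-free, $\Delta_0=(N_0\otimes\Q)/N_0$ is a subgroup of $\Delta$. It has weight $2$, so it maps to zero in the abelian quotient of $H$. Its closure is therefore a torus $T$. The definition of $\varphi$ gives $f\circ\delta=\varphi(\delta)\circ f$ on $\Delta_0$. Proposition~\ref{p:alg}(2) provides $\varphi_T$, and the action is proper by Lemma~\ref{l:proper}.

Since $b_*$ is onto, $X\times_{B,\varphi_B^n}B$ is connected. By \eqref{eq:deg}, the cover $(f^n,b)\colon X\to X\times_{B,\varphi_B^n}B$ has degree $[N_0:\varphi^n(N_0)]$. The map $b$ is $T$-invariant, so $\Ker\varphi_T^n$ acts by deck transformations of this cover. It contains $\varphi^{-n}(N_0)/N_0$, whose order is the degree. Hence $\Delta_{\varphi_T}=\Delta_0$, and
\begin{equation}\label{eq:cart}
X/\Ker\varphi_T^n\cong X\times_{B,\varphi_B^n}B.
\end{equation}

\smallskip
\emph{Step 3: the abelian variety.}
Since $\Ker\varphi_T^n$ acts freely, \eqref{eq:cart} shows that $x$ and $f^n(x)$ have isomorphic stabilisers. So $f^{-1}(X^\circ)=X^\circ$, and $(\bar f^n,b)$ identifies $Q$ with $Q\times_{B,\varphi_B^n}B$. Thus $\bar f^n$ is Galois with group $\Ker\varphi_B^n$. In the limit, $\Delta_{\varphi_B}$ acts on $Q$, with
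\[
b\circ\delta=b+\delta,\qquad\bar f\circ\delta=\varphi_B(\delta)\circ\bar f.
\]
By Lemma~\ref{l:unit} and \ref{weights}, Proposition~\ref{p:alg} applies to this action. It gives a semiabelian variety $A$ acting on $Q$, and a unit-free $\varphi_A$.

The closed subgroup $\{(a,c)\mid b\circ a=b+c\}$ of $A\times B$ is the graph of a surjection $\beta\colon A\to B$. It is the identity on $\Delta_{\varphi_B}$, and $\beta\varphi_A=\varphi_B\beta$. Elements of $\Ker\varphi_A^n$ are deck transformations of $\bar f^n$, so $\Ker\varphi_A^n=\Ker\varphi_B^n$. Therefore $\varphi_A$ is both injective and unit-free on $(\Ker\beta)^0$, and this group is trivial. So $\beta$ is an isogeny, and (2) follows.

Choose an isogeny $\gamma\colon B\to A$ with $\gamma\circ(\varphi_B-1)\circ\beta=[k]$. Then $s=\gamma\circ(b\circ f-b)$ satisfies (3).

Finally, $B$, $N_0$, the deck groups and the map $b\circ f-b$ do not depend on any choice. The assertions about $K$ follow by Galois descent.
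\end{proof}

\section{The global structure: Proofs of Theorems~\ref{Thm_str} and \ref{Thm_vol}}\label{s:str}

We apply Proposition~\ref{p:absolute} over the field of invariant functions. We then construct a fibred isogeny over $f$ itself, and restrict it to a suitable subvariety $Y\subseteq X$.

We use the following facts about a smooth complex variety $X$ with function field $L$.
\begin{itemize}
\item An abelian variety over $L$ with trivial monodromy around every prime divisor of $X$ extends to an abelian scheme over $X$ \cite[\S4]{Gro66}.
\item Homomorphisms and sections of abelian schemes extend from $L$ to $X$ (cf.~\cite[8.4, Corollary 6]{BLR}).
\item Line bundles trivialised along the zero section, and isomorphisms between them, extend uniquely from the generic fibre. This holds because vertical divisors are pulled back from $X$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Thm_str}]
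The map $f$ is \'etale. By \ref{neat} we may assume that it is neat. We replace $f$ by an iterate whenever convenient.

\smallskip
\emph{Step 1: the generic fibre.}
Let $K\subseteq L=\C(X)$ be the field of periodic functions. It is finitely generated over $\C$ and algebraically closed in $L$. After iteration, $f$ fixes it pointwise. Let $S$ be a projective model of $K$ and $U$ the domain of $X\dashrightarrow S$. Since $f$ is \'etale, $f^{-1}(U)=U$.

So $f$ induces a finite \'etale endomorphism of the generic fibre $X_\eta$ of $U\to S$. The geometric fibre $X_{\bar\eta}$ is a smooth variety with no nonconstant periodic function, and $\ok(X_{\bar\eta})\geq0$ by easy addition.

The map on fundamental groups sends the contraction group $N_\eta$ of $X_{\bar\eta}$ to $N$. Both $N_\eta/\varphi^n(N_\eta)$ and $N/\varphi^n(N)$ are identified with the same fibre of $f^n$. Hence $N_\eta\cong N$, and $f$ is neat on $X_{\bar\eta}$. Since $\ol K\cong\C$ as abstract fields, Proposition~\ref{p:absolute} applies. It yields $T$, $A$, $\varphi_T$, $\varphi_A$ and $s$, all over $K$.

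\smallskip
\emph{Step 2: the torus acts on $X$.}
The group $\pi_1^{\text{\'et}}(X_\eta)$ surjects onto $G$, so $N_0$ is normal in $G$. The action of $G$ on $(N_0\otimes\Q)/N_0=\Delta_{\varphi_T}$ is the action of $\Gal(\ol K/K)$. As $K$ contains all roots of unity, this action is given by the finite group of automorphisms of $T$ through which Galois acts on the characters. By neatness it is trivial on $\Delta_{\varphi_T}$. Since $\Delta_{\varphi_T}$ is dense, $T$ is split.

We may thus regard $T$ as a complex torus acting rationally on $X$. An element $\delta\in\Delta_{\varphi_T}$ satisfies $f^n\circ\delta=f^n$ for some $n$. It is regular on $X$, because $f^n$ is finite and $X$ is normal. By Corollary~\ref{c:action} and Lemma~\ref{l:proper}, $T$ acts regularly and properly on $X$.

\smallskip
\emph{Step 3: a fibred isogeny over $f$.}
Let $\xi\in X_\eta(L)$ be the generic point. By Proposition~\ref{p:absolute}(2), the rule $[x']=a[\xi]$ defines a $\Gal(\ol L/L)$-equivariant surjection
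\[
f^{-n}(f^n(\xi))\longrightarrow\Ker\varphi_A^n,\qquad x'\longmapsto a.
\]
Its source is unramified over $X$. So the monodromy of $A_L$ around a prime divisor of $X$ fixes $\Delta_{\varphi_A}$. This subgroup is dense in the real torus $H_1(A,\R/\Z)$, so the monodromy is trivial.

Thus $A_L$ extends to an abelian scheme $\cA\to X$, with its endomorphism $\varphi_A$ and a section $s$. As $f$ fixes $K$, we have $\cA\cong f^*\cA$.

Over $L$, consider the $T$-torsor
\[
M_L=\{(a,x')\in A_L\times(X_\eta^\circ)_L\mid[x']=a[\xi]\}\longrightarrow A_L,
\]
with the point $e=(0,\xi)$. It extends to a $T$-torsor $a\colon M\to\cA$, with a section $e$ of $\pi\colon M\to X$. The formula $(a,x')\mapsto(\varphi_A(a),f(x'))$ gives an isomorphism $\varphi_{T*}M\cong\varphi_A^*f^*M$ over $L$ which respects the sections. It extends over $X$, and defines a fibred isogeny $F\colon M\to M$ over $f$.

Define $\psi\colon M\dashrightarrow X$ by $\psi(a,x')=x'$. It is $T$-equivariant, and
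\[
\psi\circ e=\mathrm{id},\qquad\psi\circ F=f\circ\psi.
\]
We claim that $\psi$ is a morphism. As $f$ is finite and $F$ is \'etale, $\psi$ is regular at $m$ if and only if it is regular at $F(m)$. By Lemma~\ref{l:fibres}, its non-regular locus is a union of fibres of $\pi$. The subschemes $R_n=F^{-n}(e(X))$ are finite \'etale over $X$, and their union is dense in every fibre by the same lemma. On $R_n$ we have $f^n\circ\psi=f^n\circ\pi$, so $\psi|_{R_n}$ extends by finiteness of $f^n$. Lemma~\ref{l:extend} now proves the claim.

The maps $\psi$ and $\pi$ induce the same embedding of $K$, so $\psi^*\cA\cong\pi^*\cA$. Under this identification we have, for all $x\in X$ and $m\in M$:
\begin{gather}
\psi(R_n\cap M_x)=f^{-n}(f^n(x)),\label{eq:R}\\
s(\psi(m))=s(\pi(m))+k\,a(m),\label{eq:s}\\
\psi(m')\in T\cdot\pi(m)\quad\text{if }m'\in M_{\psi(m)}\text{ and }a(m')=-a(m).\label{eq:inv}
\end{gather}
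All three hold generically by construction. The first extends because $R_n\to X\times_{f^n}X$ is a morphism of finite \'etale $X$-schemes. The other two are closed conditions, since $T$ acts properly.

\smallskip
\emph{Step 4: the subvariety $Y$.}
By \eqref{eq:s}, the section $s$ meets the zero section, and does so transversally. So $s^{-1}(0)$ is smooth of codimension $\dim A$. It is $T$-stable, and it is open and closed in its preimage $f^{-1}(s^{-1}(0))=s^{-1}(\Ker\varphi_A)$. After iteration, $f$ restricts to a finite \'etale endomorphism of a component $X_1$ of $s^{-1}(0)$.

By \eqref{eq:R} and \eqref{eq:s}, the fibres of the map induced by $f^n$ on $Q_1=X_1/T$ have at most $k^{2\dim A}$ points, for every $n$. So $f$ induces a quasi-finite surjective map of degree one on the normal variety $Q_1$. This map is an automorphism.

The Leray sequence of $X_1\to Q_1$ gives an $f$-equivariant exact sequence
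\[
H_2(Q_1,\Q)\to H_1(T,\Q)\to H_1(X_1,\Q)\to H_1(Q_1,\Q)\to0.
\]
The eigenvalues on the homology of $Q_1$ are units, and those on $H_1(T,\Q)$ are not. Hence, if $H$ is the quasi-Albanese variety of $X_1$, the orbit maps induce an isogeny $T\to H^\natural$. Translate $X_1\to H^\natural$ to make it equivariant, and compose it with a suitable isogeny $H^\natural\to T$. We obtain $u\colon X_1\to T$ and $l\geq1$ with
\[
u(tx)=t^lu(x),\qquad u\circ f=\varphi_T\circ u.
\]

As before, $u^{-1}(1)$ is smooth of codimension $\dim T$ in $X_1$. After iteration, $f$ restricts to a finite \'etale endomorphism $g$ of one of its components $Y$. Two points in a fibre of $g^n$ differ by some $t\in T$ with $t^l=1$. So $\deg(g^n)$ is bounded, and $g$ is an automorphism.

Thus $M_Y=\pi^{-1}(Y)$, with the restriction of $F$, is a standard pair, and $\dim M_Y=\dim X$. It remains to show that $\tau=\psi|_{M_Y}$ is finite \'etale.

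\smallskip
\emph{Step 5: $\tau$ is \'etale.}
The tangent space of $M_Y$ at $e(y)$ is $T_yY\oplus T_{e(y)}M_y$. Suppose that $d\tau(v+w)=0$. Differentiating \eqref{eq:s} shows that $w$ is tangent to the $T$-orbit. Applying $du$ then gives $w=0$, and so $v=0$. Thus $\tau$ is \'etale along $e(Y)$.

The non-\'etale locus of $\tau$ equals its own preimage under $F$. By Lemma~\ref{l:fibres} it is a union of fibres of $\pi$, so it is empty.

\smallskip
\emph{Step 6: $\tau$ is proper.}
Let $\OO\subset\mathbb K$ be as in Lemma~\ref{l:proper}; we allow finite extensions of $\mathbb K$. Let $m\in M_Y(\mathbb K)$ satisfy $x=\tau(m)\in X(\OO)$, and put $y=\pi(m)$.

The point $-a(m)$ lies in $\cA_x(\mathbb K)=\cA_x(\OO)$, so it lifts to some $m'\in M_x(\OO)$. By \eqref{eq:inv}, $\psi(m')=ty$ with $t\in T(\mathbb K)$. Since $X_1$ is closed, $ty\in X_1(\OO)$. Hence $t^l=u(ty)\in T(\OO)$. Therefore $t\in T(\OO)$ and $y\in Y(\OO)$.

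Now $a(m)\in\cA_y(\OO)$ lifts to some $m''\in M_y(\OO)$, and $m=t'm''$ with $t'\in T(\mathbb K)$. Both $\tau(m'')$ and $t'\tau(m'')=x$ lie in $X(\OO)$. As the action is proper, $t'\in T(\OO)$. So $m\in M_Y(\OO)$, as required.

\smallskip
Finally, suppose that $\C(X)^f=\C$. Then $K=\C$, so $\cA|_Y=A\times Y$ and $F$ induces $\varphi_A\times g$. Moreover, $\ok(Y)=\ok(M_Y)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_vol}]
We reduce to Theorem~\ref{Thm_str}. For a finite extension of function fields and a divisorial valuation $v'$ over $v$ with ramification index $r$, the pulled-back form satisfies
\begin{equation}\label{eq:A}
A_\omega(v')=rA_\omega(v).
\end{equation}
Let $f^*\omega=c\omega$ with $\omega$ an $m$-canonical form. Normalise $X$ in the \'etale $\C(X)$-algebra obtained by extracting an $m$-th root of $\omega$. A choice of $c^{1/m}$ lifts $f$ to a finite endomorphism of this cover, and an iterate preserves a component. So we may assume that $X$ is normal and $m=1$.

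Let $\Sigma\subsetneq X$ be the union of the zero divisor of $\omega$ and the centres of all $v$ with $A_\omega(v)=0$. It is closed, since these centres make up the image of the polar divisor of $\omega$ on a resolution. By \eqref{eq:A} and going-down, $f^{-1}(\Sigma)\subseteq\Sigma$. The decreasing chain $f^{-n}(\Sigma)$ stabilises and $f$ is onto, so $f^{-1}(\Sigma)=\Sigma$.

On $U=X\setminus\Sigma$, the form $\omega$ generates the canonical sheaf and stays regular on a resolution. So $U$ has canonical singularities and $\ok(U)\geq0$. Also, $f|_U$ is finite and \'etale in codimension one.

By purity, $f$ is \'etale over $U_{\rm reg}$. The complement of $f^{-1}(U_{\rm reg})$ in $U_{\rm reg}$ has codimension at least two. Hence $f$ induces an endomorphism of $G=\pi_1^{\text{\'et}}(U_{\rm reg})$, and it lifts to the normal finite cover $U_j\to U$ defined by $G(j)$.

By \cite[Theorem 1.5]{GKP16}, a klt quasi-projective variety has a finite cover, \'etale in codimension one, all of whose further such covers are \'etale. For large $j$, the variety $U_j$ dominates this cover, so the lift of $f$ to $U_j$ is \'etale. It then lifts to a finite \'etale endomorphism of the functorial resolution of $U_j$ (cf.~\cite[\S1.4]{NZ09}). This resolution is quasi-projective with $\ok\geq0$, and Theorem~\ref{Thm_str} applies to it.
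\end{proof}

\section{Standard endomorphisms: Proof of Theorem~\ref{Thm_conj}}

We return to the base fields of Conjectures~\ref{AZO} and \ref{KSC}. Let $(M,F)$ be a standard pair over $(Y,g)$.

\begin{proposition}\label{p:AZO}
If AZO holds for $(Y,g)$, then it holds for $(M,F)$.
\end{proposition}

\begin{proof}
For the adelic topology, morphisms are continuous, flat morphisms are open, and varieties are irreducible (cf.~\cite[1.2]{JSXZ}). AZO is unaffected by iteration \cite[Lemma 3.14]{JSXZ}.

Assume $\kk(M)^F=\kk$. By \cite[Proposition 3.24]{Xie19}, after iteration there is a nonempty adelic open set $P\subseteq M(\kk)$ whose points have irreducible orbit closures. By hypothesis there is a nonempty adelic open set $P_Y\subseteq Y(\kk)$ of points with dense $g$-orbit.

Let $W$ be the Galois closure of the cover $F$, and $q_1,\dots,q_{\deg F}\colon W\to M$ its maps to this cover. The set
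\[
\pi^{-1}(P_Y)\cap q_1\Big(\bigcap_iq_i^{-1}(P)\Big)
\]
is nonempty and adelic open. Take $z$ in it, with orbit closure $Z$. Every $z'\in F^{-1}(F(z))$ lies in $P$. Its orbit closure is irreducible, so it equals the orbit closure of $F(z')=F(z)$, which is $Z$. Hence $F^{-1}(F(z))\subseteq Z$.

The map $F^{-1}(Z)\to Z$ is finite \'etale, and $Z$ is a component of its source. So $F$ maps the singular locus of $Z$ into itself. Since the orbit of $F(z)$ is dense in $Z$, the point $F(z)$ is smooth on $Z$. Every component of $F^{-1}(Z)$ contains a point over $F(z)$. That point is smooth on $F^{-1}(Z)$ and lies on $Z$. Therefore $F^{-1}(Z)=Z$.

By Lemma~\ref{l:fibres}, $Z$ is a union of fibres of $\pi$. It dominates $Y$, so $Z=M$.
\end{proof}

\begin{proposition}\label{p:KSC}
Suppose that $\cA=A\times Y$ and that $F$ induces $\varphi_A\times g$. Then KSC holds for $(M,F)$ if $d_1(F)>d_1(g)$, or if it holds for $(Y,g)$.
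\end{proposition}

\begin{proof}
The upper arithmetic degree is at most $d_1$, and the lower arithmetic degree does not increase on passing to an equivariant quotient \cite[3.9 and Proposition 3.11]{JSXZ}. So it suffices to find a dominant equivariant morphism from $M$ to a system which satisfies KSC and has the same $d_1$. KSC holds for surjective endomorphisms of semiabelian varieties \cite{MS20}.

Let $\lambda=d_1(\varphi_T)$, the spectral radius of $\varphi_T^*$ on the character lattice $X^*(T)$. The product formula \cite{DN11} gives
\[
d_1(F)=\max\{d_1(g),\,d_1(\varphi_A),\,\lambda\}.
\]
If $d_1(F)$ equals $d_1(\varphi_A)$ or $d_1(g)$, we use the projection to $A$ or to $Y$. So assume that $\lambda$ exceeds both.

The torsor $M$ defines a homomorphism
\[
c\colon X^*(T)\longrightarrow\Pic(A\times Y)/\Pic(Y)=\Mor(Y,\Pic_A).
\]
The existence of $F$ gives $c\circ\varphi_T^*=\Theta\circ c$, where $\Theta=(\varphi_A\times g)^*$. The target has a $\Theta$-stable filtration with quotients
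\[
A^\vee(\kk),\qquad\Hom(\Alb(\ol Y),A^\vee),\qquad\NS(A).
\]
For a dominant rational self-map of a smooth projective variety, the eigenvalues on $H^1$ have modulus at most $d_1^{1/2}$. This follows by bounding $i\eta\wedge\bar\eta$ by a K\"ahler form, for a holomorphic eigenform $\eta$. So, on the three quotients, $\Theta$ is annihilated by monic integer polynomials whose roots have modulus at most
\[
d_1(\varphi_A)^{1/2},\qquad\big(d_1(\varphi_A)\,d_1(g)\big)^{1/2},\qquad d_1(\varphi_A),
\]
respectively. Their product $R$ satisfies $R(\Theta)=0$, and all its roots have modulus less than $\lambda$.

The sublattice $\Lambda=R(\varphi_T^*)X^*(T)$ is thus killed by $c$, and $\varphi_T^*$ has spectral radius $\lambda$ on it. For $\chi\in\Lambda$ there is a unique unit $v_\chi$ on $M$ of weight $\chi$ with $v_\chi\circ e=1$. Uniqueness gives $v_{\chi+\chi'}=v_\chi v_{\chi'}$ and $v_\chi\circ F=v_{\varphi_T^*\chi}$. These units define a surjective equivariant morphism $M\to\Hom(\Lambda,\G_m)$. The induced endomorphism of this torus has $d_1=\lambda$, as required.
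\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_conj}]
If $\kk(X)^f\neq\kk$, both conjectures are vacuous. Otherwise take $(M,F)$ from Theorem~\ref{Thm_vol}, so that $\cA=A\times Y$ and $\ok(Y)\geq0$. Both conjectures are invariant under iteration and under generically finite dominant equivariant morphisms; see \cite[Proposition 3.13, Lemma 3.14]{JSXZ} and \cite[Lemma 3.30]{Xie19}. By Propositions~\ref{p:AZO} and \ref{p:KSC}, each holds for $(X,f)$ once it holds for $(Y,g)$. If $\deg(f)\geq2$, then $\dim Y<\dim X$. This proves (2).

Under the hypothesis of (1) we have $\dim Y\leq2$. Indeed, the top relative dynamical degree of $F$ over $Y$ is $\deg(F)$. If $\dim Y\geq3$, the product formula would give
\[
d_{\dim X-3}(f)^\ell=d_{\dim X-3}(F)\geq d_{\dim Y-3}(g)\deg(F)\geq\deg(f)^\ell.
\]

For an automorphism $g$ in dimension at most one, AZO is clear. In dimension two it is \cite[Corollary 3.33]{Xie19}. If $d_1(g)=1$, KSC follows from the upper bound on arithmetic degrees. Otherwise $Y$ is a surface with $d_1(g)>d_2(g)=1$, and KSC holds for every dominant rational self-map of a surface with $d_1>d_2$, by \cite{Xie24}. This proves (1).
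\end{proof}

\end{document}
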